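\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rann}{r.ann}
\DeclareMathOperator{\lann}{l.ann}
\newcommand{\cC}{\mathcal C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\defit}[1]{\textsf{#1}}

\title{Short proofs of bounded factorization for noncommutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Brown, Nazemian, and Smertnig gave a list of conditions under which a noetherian prime ring has bounded factorizations. We give short proofs of their results. The arguments need no principal ideal theorem, no generalized polynomial identities, and no appeal to Gabber's Maximality Principle. They also show that every prime fully bounded noetherian ring has bounded factorizations, with no assumption on its center.
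\end{abstract}

\maketitle

\section{Introduction}

For a ring $R$, write $R^\bullet$ for the monoid of regular elements (non-zero-divisors) and $R^\times$ for the group of units. An \defit{atom} is a nonunit of $R^\bullet$ that is not a product of two nonunits of $R^\bullet$. One calls $R$ a \defit{BF-ring} if each nonunit of $R^\bullet$ is a product of atoms, with a bound on the number of factors that depends only on the element.

Commutative noetherian domains are BF-rings \cite[Proposition 2.2]{AAZ}. Bell, Brown, Nazemian, and Smertnig \cite{BBNS} asked whether the same holds for all noetherian prime rings. This appears to be still open. Their main result is a positive answer for eight classes of rings, which we prove in the following form.

\begin{theorem}\label{t:main}
A noetherian ring $R$ is a BF-ring in each of the following cases.
\begin{enumerate}
\item The right or the left Krull dimension of $R$ is at most $1$.
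\item $R$ has a filtration $R_0\subseteq R_1\subseteq\cdots$ whose associated graded ring is a domain, and the nonzero elements of $R_0$ are units.
\item $R$ is an iterated skew \textup{[}Laurent\textup{]} polynomial domain over a commutative ring or a BF-ring.
\item $R$ is a bounded Krull order.
\item $R$ is prime and fully bounded; for instance, $R$ is a prime PI ring.
\item $R$ is an affine prime algebra of quadratic growth over a field.
\item $R$ is a factor ring of an Auslander--Gorenstein ring.
\item $R$ is a factor ring of a noetherian algebra $A$ over a field, where $A$ has an Auslander dualizing complex.
\end{enumerate}
\end{theorem}

In (3), as in \cite[Proposition 3.5]{BBNS}, the twisting endomorphisms are taken to be injective and to map nonunits to nonunits. Automorphisms have both properties. In \cite{BBNS} these properties are said to be automatic for noetherian domains; we can confirm this only in part (Remark~\ref{r:sigma}).

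Cases (1)--(4) are elementary, and we include the arguments of \cite{BBNS} for completeness. The substance of the theorem lies in (5)--(8).

Case (5) is proved in \cite[Theorem 4.10]{BBNS} when every nonzero ideal contains a nonzero central element. That proof uses reduced ranks at height-one primes, and the extra hypothesis comes from a noncommutative principal ideal theorem. We instead turn a factorization of $a$ into a chain of annihilators in the noetherian bimodule $Ra^{-1}R/R$. Heights never enter, and the hypothesis disappears.

For (6), the main difficulty is a regular nonunit $u$ with $R/uR$ finite-dimensional. In \cite[Section 5]{BBNS} it is handled by a theorem of Bell and Smoktunowicz on extended centers, the construction of a generalized polynomial identity, and a theorem of Martindale. We observe that $R$ acts on the modules $R/u^nR$ by matrices of a fixed size over commutative rings, so that $R$ is PI.

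Cases (7) and (8) are treated separately in \cite[Corollary 6.4 and Theorem 6.15]{BBNS}. Both proofs quote the finite partitivity of the grade. The second also quotes Gabber's Maximality Principle, and is stated for pure factor rings with an artinian quotient ring. We give one proof for both, starting from the Auslander condition and the double-Ext spectral sequence. Gabber's principle is replaced by the fact that an automorphism of a noetherian module cannot map a submodule properly into itself.

Section~\ref{s:example} is independent of Theorem~\ref{t:main}. It shortens the verification of the example in \cite{BBNS} of a finitely presented atomic domain that is not a BF-ring.

\section{Preliminaries}

Chain conditions and boundedness conditions on rings are two-sided. A regular element with a one-sided inverse is a unit. By Goldie's theorem, a noetherian prime ring has a simple artinian quotient ring, its nonzero ideals contain regular elements, and its regular elements generate essential one-sided ideals.

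A \defit{superadditive length function} is a map $\lambda\colon R^\bullet\to\bZ_{\ge0}$ that is positive on nonunits and satisfies $\lambda(ab)\ge\lambda(a)+\lambda(b)$. The next lemma is standard; compare \cite[Theorem 2.3]{BBNS}.

\begin{lemma}\label{l:bf}
The following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is a BF-ring.
\item[(b)] For each $a\in R^\bullet$, there is a largest $n=\mu(a)\ge 0$ such that $a$ is, up to a unit, a product of $n$ nonunits of $R^\bullet$.
\item[(c)] $R$ has a superadditive length function.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) holds, every product of nonunits refines to a product of atoms, which gives (b). If (b) holds, a product of maximal length consists of atoms, which gives (a), and $\mu$ is a superadditive length function. Finally, any such function $\lambda$ gives $n\le\lambda(a)$ in (b).
\end{proof}

\section{Elementary conditions for BF}

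\begin{proof}[Proof of Theorem~\ref{t:main}(1)--(4)]
In each case we give a superadditive length function.

(1) By symmetry, let the right Krull dimension be at most $1$. For $a\in R^\bullet$, all factors of the chain $R\supseteq aR\supseteq a^2R\supseteq\cdots$ are isomorphic to $R/aR$. So this module is artinian, and has finite length $\lambda(a)$. The function $\lambda$ is additive because $aR/abR\cong R/bR$.

(2) Take the filtration degree.

(3) The base ring is a domain. It is left noetherian, since $R$ is a free right module over it. If it is commutative, it is therefore a BF-ring, for example by Theorem~\ref{t:fbn} below. So it suffices to pass from a BF-domain $S$ to $T=S[x;\sigma,\delta]$ or $T=S[x^{\pm1};\sigma]$.

Write coefficients on the right, so that $sx=x\sigma(s)+\delta(s)$. For $0\ne f\in T$, let $c(f)$ be the leading coefficient. Let $w(f)$ be the degree in the polynomial case, and the difference between the highest and lowest exponents in the Laurent case. Then $w$ is additive and $c(fg)=\sigma^{\deg g}(c(f))\,c(g)$. As $\sigma^{\deg g}$ preserves nonzero nonunits, it does not decrease the function $\mu$ of $S$. Hence we may take $\lambda(f)=w(f)+\mu(c(f))$.

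(4) A bounded Krull order is an intersection of prime principal ideal rings $R_i$ inside its quotient ring, and each $a\in R^\bullet$ is a unit in almost all $R_i$. (This is part of Marubayashi's definition, which agrees with Chamarie's for bounded rings; see \cite[Section 3]{AM}.) The $R_i$ have Krull dimension at most $1$. Let $\lambda(a)$ be the sum of the lengths of the $R_i$-modules $R_i/aR_i$. This is additive, and $\lambda(a)=0$ implies $a^{-1}\in\bigcap_i R_i=R$.
\end{proof}

\begin{remark}\label{r:sigma}
According to \cite[Lemma 3.6]{BBNS}, the two conditions on $\sigma$ hold whenever $T$ is a noetherian domain, and they are omitted from \cite[Corollary 3.7]{BBNS} for that reason. They do hold if $\delta=0$. Indeed, $\sigma(s)=0$ then gives $sx=0$; and if $\sigma(s)=\varepsilon$ is a unit while $s$ is not, the left ideals $Tx\varepsilon^{-n}$ ascend strictly. This argument, like the one in \cite{BBNS}, depends on the identity $sx=x\sigma(s)$. We have not been able to justify omitting the conditions when $\delta\ne0$ and $\sigma$ is not an automorphism, and we do not claim that they can be omitted there.
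\end{remark}

\section{FBN rings}

A noetherian ring is \defit{fully bounded} (\defit{FBN}) if, in each of its prime factor rings, every essential one-sided ideal contains a nonzero ideal. Noetherian PI rings are FBN \cite[Section 13.6]{MR}. In this section $R$ is an FBN ring, and a \defit{bimodule} is an $R$-$R$-bimodule that is finitely generated on each side.

Write $|M|$ for the Krull dimension of a finitely generated module, with $|0|=-1$. We use three textbook facts \cite[Chapter 6]{MR}.
\begin{itemize}
\item If $N\subseteq M$, then $|M|=\max\{|N|,|M/N|\}$.
\item If $M\neq0$, there is a finite bound $\ell(M)$ on the number of factors of dimension $|M|$ in a chain of submodules of $M$.
\item A bimodule has the same Krull dimension on both sides (Jategaonkar \cite{Ja}; see \cite[6.4.13]{MR}).
\end{itemize}
If $W=Rw_1+\dots+Rw_n$ is a bimodule, then $r\mapsto(w_ir)_i$ embeds $R/\rann W$ in $W^n$. Also, $W$ is a finitely generated module over $R/\rann W$. The same holds on the left, so
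\begin{equation}\label{e:ann}
|R/\rann W|=|W|=|R/\lann W|.
\end{equation}

The following lemma is a bimodule version of the primary decomposition of Jategaonkar \cite{Ja} and Gordon \cite{Go}. We prove it directly.

\begin{lemma}\label{l:homog}
Let $X$ be a nonzero bimodule in which any two nonzero subbimodules have nonzero intersection. Then every nonzero right submodule of $X$ has dimension $|X|$.
\end{lemma}

\begin{proof}
Put $\alpha=|X|$. The largest right submodule $T$ of dimension less than $\alpha$ is a subbimodule. It suffices to find a nonzero subbimodule that meets $T$ in zero.

Among the subbimodules $W$ with $|W|=\alpha$, choose one for which $P=\rann W$ is maximal. Let $I\supsetneq P$ be an ideal, and put $J=\lann(WI)$. As $I$ annihilates $JW$, we have $|JW|<\alpha$. By \eqref{e:ann}, therefore, $|WI|=|R/J|\ge|W/JW|=\alpha$, and so $\rann(WI)=P$ by maximality. Thus
\begin{equation}\label{e:prime}
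WII'\ne0\qquad\text{for all ideals } I,I'\supsetneq P.
\end{equation}
In particular, $P$ is prime.

Let $T'=T\cap W$ and $I'=\rann T'$. Then $I'\supsetneq P$ by \eqref{e:ann}. Choose a right submodule $F\subseteq W$ maximal with $F\cap T'=0$. Then $F+T'$ is essential in $W$, so each element of $W/(F+T')$ has an essential annihilator in $R/P$. Applying boundedness to finitely many generators, we obtain an ideal $I\supsetneq P$ with $WI\subseteq F+T'$. Now $WII'\subseteq F$, and by \eqref{e:prime} this is the required subbimodule.
\end{proof}

\begin{theorem}\label{t:fbn}
Every prime FBN ring $R$ is a BF-ring.
\end{theorem}

\begin{proof}
Fix a nonunit $a\in R^\bullet$, and form $Y=Ra^{-1}R\supseteq R$ in the quotient ring. The left ideal $Ra$ contains a nonzero ideal, and this ideal contains a regular element $d$. Then $dY\subseteq R$, so $Y$ is finitely generated on the right. By symmetry, $Y$ is a bimodule.

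By the ascending chain condition, $R=Y_1\cap\dots\cap Y_m$ with proper subbimodules $Y_i$ of $Y$, none of which is the intersection of two strictly larger ones. Lemma~\ref{l:homog} applies to each $X_i=Y/Y_i$.

Suppose $a=u_1\cdots u_n$ with nonunits $u_k\in R^\bullet$. For $0\le k\le n$, put $b_k=u_1\cdots u_k$. Then $b_k^{-1}=u_{k+1}\cdots u_na^{-1}\in Y$. Define right ideals
\[
I_{i,k}=\{\,r\in R : b_k^{-1}r\in Y_i\,\}.
\]
Left multiplication by $b_k^{-1}$ embeds $R/I_{i,k}$ in $X_i$. Since $b_{k-1}^{-1}=u_kb_k^{-1}$, we have
\[
R=I_{i,0}\supseteq I_{i,1}\supseteq\dots\supseteq I_{i,n}.
\]
Each nonzero factor of this chain embeds in $X_i$, and so has dimension $|X_i|$. As $R/I_{i,n}$ also embeds in $X_i$, at most $\ell(X_i)$ of the inclusions are strict.

On the other hand, $\bigcap_i I_{i,k}=b_kR$ and $b_kR\subsetneq b_{k-1}R$. So for each $k\ge1$, the $k$th inclusion is strict for some $i$. Hence $n\le\ell(X_1)+\dots+\ell(X_m)$, and this bound does not depend on the factorization.
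\end{proof}

\section{Algebras of quadratic growth}

Let $K$ be a field. The first lemma needs no assumption on growth. Its last step is the argument of \cite[Lemma 5.1]{BBNS}.

\begin{lemma}\label{l:pi}
Let $R$ be a noetherian prime $K$-algebra. If $m=\dim_K R/uR$ is finite for some nonunit $u\in R^\bullet$, then $R$ is a PI ring.
\end{lemma}

\begin{proof}
Let $t$ act on $R/u^nR$ as left multiplication by $u$. The resulting $K[t]/(t^n)$-module has $m$ generators and dimension $mn$, so it is free of rank $m$. Right multiplication commutes with $t$. Hence $R$ acts on $R/u^nR$ by $m\times m$ matrices over the commutative ring $K[t]/(t^n)$. Such matrices satisfy the standard identity $s_{2m}$, by the Amitsur--Levitzki theorem. All values of $s_{2m}$ on $R$ therefore lie in the ideal
\[
I=\bigcap_{n\ge1}\rann(R/u^nR)\subseteq\bigcap_{n\ge1}u^nR.
\]
If $I$ contained a regular element $d$, then the $Ru^{-n}d$ would form a strictly ascending chain of left ideals of $R$. So $I=0$.
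\end{proof}

An affine algebra of quadratic growth has a finite-dimensional generating subspace $V\ni1$ with $\dim V^n\le Cn^2$ for some $C$ and all $n\ge1$. This is all we use. The count below condenses that of \cite[Section 5]{BBNS}.

\begin{theorem}\label{t:growth}
Every affine noetherian prime $K$-algebra $R$ of quadratic growth is a BF-ring.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:fbn} and Lemma~\ref{l:pi}, we may assume that $R/uR$ is infinite-dimensional for every nonunit $u\in R^\bullet$. Fix $a\in R^\bullet$. Replacing $V$ by a power and adjusting $C$, we may assume $a\in V$.

Let $a=u_1\cdots u_k$ with nonunits $u_i\in R^\bullet$. The image of $V^n$ in $R/u_iR$ grows strictly with $n$, since otherwise it would be a finite-dimensional submodule containing $1+u_iR$. So it has dimension at least $n$.

Choose $s\ge1$ such that $V^s$ contains all the elements $b_i=u_1\cdots u_i$, with $b_0=1$. Then $b_{i-1}V^n\subseteq V^{n+s}$, and the image of $b_{i-1}V^n$ in $b_{i-1}R/b_iR\cong R/u_iR$ has dimension at least $n$. So the map $V^{n+s}\to R/aR$ has rank at least $kn$. Its kernel contains $aV^{n+s-1}$, whence
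\[
kn\le\dim V^{n+s}-\dim V^{n+s-1}.
\]
Summing over $1\le n\le N$ gives $kN^2/2\le C(N+s)^2$. Letting $N\to\infty$, we get $k\le2C$.
\end{proof}

\section{Homological conditions for BF}

Let $A$ be an Auslander--Gorenstein ring and $D=A$, or let $A$ be a noetherian algebra over a field with an Auslander dualizing complex $D$ \cite[Definitions 1.1 and 2.1]{YZ}. In this section all modules are finitely generated left or right $A$-modules.

Put $E^pM=\Ext^p_A(M,D)$. This is a finitely generated module on the other side. Let $\cC_p$ be the class of modules of grade at least $p$, that is, with $E^qM=0$ for all $q<p$. Besides the long exact sequence, we use only two facts.
\begin{enumerate}
\item[(A)] Every submodule of $E^pM$ lies in $\cC_p$.
\item[(S)] $M$ has a finite descending filtration $(F^pM)_{p\in\bZ}$, running from $M$ to $0$, in which $F^pM/F^{p+1}M$ is isomorphic to a subquotient of $E^pE^pM$. The filtration, the subquotients, and the isomorphisms are natural in $M$.
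\end{enumerate}
Here (A) is the definition of the Auslander condition. Statement (S) is the convergence of the spectral sequence $E^pE^{-q}M\Rightarrow M$, which comes from biduality and does not depend on (A). See \cite[Proposition 1.7]{YZ}, and \cite{Bj} or \cite[Section 2]{Le} for $D=A$.

The next lemma is known from \cite{Bj}, \cite{Le}, and \cite[Section 2]{YZ}. We include the short proof.

\begin{lemma}\label{l:grade}
Let $p\in\bZ$.
\begin{enumerate}
\item $\cC_p$ is closed under subquotients and extensions, and $F^pM$ is the largest submodule of $M$ that lies in $\cC_p$.
\item There is a function $\ell_p\colon\cC_p\to\bZ_{\ge0}$, additive on short exact sequences, that vanishes exactly on $\cC_{p+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the long exact sequence, $\cC_p$ is closed under extensions, and it contains $N/N'$ if it contains $N$ and $N'$. By (A), it thus contains all subquotients of $E^qE^qM$ for $q\ge p$. By (S), it contains all subquotients of $F^pM$. Conversely, if $N\in\cC_p$, then $E^qE^qN=0$ for $q<p$, so $N=F^pN$. If moreover $N\subseteq M$, naturality gives $N\subseteq F^pM$. Both assertions follow.

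(2) We take $\ell_p$ to be the length in the quotient category $\cC_p/\cC_{p+1}$. The objects of this category are noetherian, and we must show that they are artinian. Let $M_1\supseteq M_2\supseteq\cdots$ be submodules of $M\in\cC_p$, and put $N_k=M_k/M_{k+1}$. Since $E^p$ is left exact on $\cC_p$, the $E^p(M/M_k)$ form an ascending chain in $E^pM$. For large $k$, the first map in the exact sequence
\[
E^p(M/M_k)\to E^p(M/M_{k+1})\to E^pN_k\to E^{p+1}(M/M_k)
\]
is therefore bijective, and the last is injective. Then $E^pE^pN_k=0$ by (A), so $N_k=F^pN_k=F^{p+1}N_k\in\cC_{p+1}$.
\end{proof}

\begin{lemma}\label{l:jump}
Let $N$ be a module with $F^pN=N$ and $F^{p+1}N=0$, and let $\varphi$ be an injective endomorphism of $N$. Then $N/\varphi N\in\cC_{p+1}$. If $N/\varphi N\in\cC_{p+2}$, then $\varphi$ is surjective.
\end{lemma}

\begin{proof}
The first claim holds because $\ell_p(N/\varphi N)=\ell_p(N)-\ell_p(\varphi N)=0$.

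If $N/\varphi N\in\cC_{p+2}$, the long exact sequence shows that $E^p\varphi$ is bijective. So $\psi=E^pE^p\varphi$ is an automorphism of the noetherian module $E^pE^pN$. By (S), this module has $\psi$-stable submodules $U'\subseteq U$ such that $N\cong U/U'$, with $\varphi$ induced by $\psi$. The chain $U\subseteq\psi^{-1}U\subseteq\psi^{-2}U\subseteq\cdots$ becomes stationary. Hence $\psi U=U$, and $\varphi$ is surjective.
\end{proof}

\begin{theorem}\label{t:hom}
Every factor ring $R$ of $A$ is a BF-ring.
\end{theorem}

\begin{proof}
View $R$ as a right $A$-module, and put $N_p=F^pR/F^{p+1}R$. Almost all $N_p$ vanish, and Lemma~\ref{l:grade}(1) gives $F^pN_p=N_p$ and $F^{p+1}N_p=0$.

Let $c\in R^\bullet$. For $x\in R$ we have $cxA\cong xA$, so $cx\in F^pR$ if and only if $x\in F^pR$. Thus left multiplication by $c$ induces an injective endomorphism of each $N_p$. By Lemma~\ref{l:jump}, we can define
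\[
\lambda(c)=\sum_p\ell_{p+1}(N_p/cN_p).
\]
For $c,d\in R^\bullet$, the isomorphisms $cN_p/cdN_p\cong N_p/dN_p$ give $\lambda(cd)=\lambda(c)+\lambda(d)$. If $\lambda(c)=0$, then $cN_p=N_p$ for all $p$, again by Lemma~\ref{l:jump}. Then $cR=R$, and $c$ is a unit. Now apply Lemma~\ref{l:bf}.
\end{proof}

Theorems~\ref{t:fbn}, \ref{t:growth}, and~\ref{t:hom} give cases (5)--(8), and the proof of Theorem~\ref{t:main} is complete.

\section{An example}\label{s:example}

Let $S$ be the monoid $\langle a,b\mid ba^2b=a^2\rangle$. It is the monoid of \cite[Section 7]{BBNS}, because the second relation imposed there is a consequence of the first:
\[
a^4b=(ba^2b)a^2b=ba^2(ba^2b)=ba^4.
\]
We can therefore use Adian's theorem \cite{Ad}: if two nonempty words $v$, $w$ have different first letters and different last letters, then the monoid defined by the relation $v=w$ embeds in the group with the same presentation. (See \cite{Tr} for an earlier use of this theorem in factorization theory.) The proof of atomicity in \cite{BBNS} relies on factorization in free ideal rings; the one below uses only the polynomial ring $K[b]$.

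\begin{proposition}[{\cite[Proposition 7.6]{BBNS}}]
For every field $K$, the algebra $R=K[S]$ is a domain in which every nonzero nonunit is a product of atoms. It fails the ascending chain condition on principal right ideals and on principal left ideals, and it is not a BF-ring.
\end{proposition}

\begin{proof}
Put $c=aba^{-1}$ in the group $G$ with the presentation of $S$. The relation becomes $aca^{-1}=b^{-1}$, so $G=F\rtimes\langle a\rangle$ with $F$ free on $b$, $c$. As $F$ is orderable, $K[F]$ is a domain, and so is the skew Laurent polynomial ring $K[G]$ over it. Hence $R\subseteq K[G]$ is a domain on which the degree in $a$ is additive. Its elements of degree $0$ lie in $K[b]$, and its units are the nonzero scalars.

Since $b^ma^2=(b^{m+1}a^2)b$, the right ideals $b^ma^2R$ ascend strictly. Reversal of words is an anti-automorphism of $R$, which gives the claim for left ideals. The equations $a^2=b^ma^2b^m$ show that $R$ is not a BF-ring.

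We factor a nonzero nonunit $f$ into atoms by induction on its degree. In degree $0$, factor in $K[b]$. So we may assume that $f$ has positive degree and is not a product of two elements of positive degree. Let $J$ be the ascending union $\bigcup_m b^ma^2S$, and let $KJ$ be its span. Then $f\notin KJ$, as otherwise $f=(b^ma)(ar)$ for some $m$ and some $r\in R$.

An application of the defining relation changes the number of initial $b$'s of a word only if that word represents an element of $J$. So each $s\notin J$ has the form $b^is_0$ with $s_0\notin J\cup bS$. By cancellation, this form is unique, and no such product lies in $J$. Thus $R/KJ$ is a free left $K[b]$-module.

If $f=pg$ with $p\in K[b]$, then $p$ divides every coordinate of the nonzero element $f+KJ$. We can therefore choose such a factorization with $p$ of maximal degree in $b$. Like $f$, the element $g$ has positive degree and is not a product of two elements of positive degree. By symmetry, we can write $g=hq$ with $q\in K[b]$ of maximal degree in $b$. In any factorization of $h$ into two factors, one factor lies in $K[b]$, and it is a scalar by the choice of $p$ and $q$. So $h$ is an atom, and $f=phq$ is a product of atoms.
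\end{proof}

\end{document}
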